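\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Canonical Decompositions for Groups by Counting Tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Scott and Swarup's canonical decomposition theorem
for one-ended, finitely presented groups, including the description of the
vertices. One argument covers two-ended, virtually polycyclic and virtually
abelian subgroups. Existence comes from a single application of Kneser's
finiteness argument, with no prior JSJ-decomposition or splitting theorem.
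\end{abstract}

\section*{Introduction}

The characteristic submanifold of a Haken $3$-manifold can be viewed as a
regular neighbourhood of all the essential annuli and tori. Scott and Swarup
\cite{SS} proved an analogue for any one-ended, finitely presented group $G$.
They divided the almost invariant subsets of $G$ over two-ended subgroups into
cross-connected components, and showed that these components are the
$V_{0}$-vertices of a bipartite $G$-tree. The quotient is an algebraic regular
neighbourhood of the family. Each $V_{0}$-vertex is isolated, is of
finite-by-Fuchsian type, or carries a full commensuriser. This is their Theorem
10.1. Their Theorems 12.3, 13.8 and 14.5 extend it to virtually polycyclic
(VPC) subgroups of one length, to VPC subgroups of two successive lengths, and
to virtually abelian subgroups. (We use the numbering of the 2001 preprint.) We
prove all four together as Theorem \ref{main}. Two degenerate cases in which
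the original wording needs correction are described in Remarks \ref{BS} and
\ref{hyp}.

The central problem is discreteness: only finitely many components should lie
between two given ones. In \cite{SS} this is solved by approximating with
smaller families. The argument needs a strengthening of Bestvina--Feighn
accessibility \cite{BF}, the splitting theorem of Dunwoody and Roller
\cite{DR}, and a finite generation theorem for Boolean algebras of almost
invariant sets. The Fuchsian vertices are imported from Bowditch \cite{B2} and
Dunwoody and Swenson \cite{DSw}. The simplest later proof known to us is that
of Guirardel and Levitt \cite{GL}, for VPC subgroups of one length. They start
from a JSJ splitting \cite{DSa}, use \cite{DR} and \cite{DSw} to express every
almost invariant set in terms of it, and identify the regular neighbourhood
with a subdivision of its tree of cylinders.

Both proofs convert almost invariant sets into splittings before applying a
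finiteness theorem. Our observation is that this conversion is unnecessary.
Distinct components never cross, so all of them can be drawn disjointly, at
once, in a simply connected $2$-complex for $G$. The drawing of a component
follows the coboundary of a single almost invariant set until it reaches a
singular triangle, and a triangle is singular for at most four components. So
almost all the pieces are tracks which are compact modulo $G$. By the argument
of Kneser, as used by Dunwoody \cite{D}, they fall into finitely many parallel
classes. For subgroups of one length, parallel tracks force commensurable
groups, and discreteness follows. Small and large commensurisers need no
separate treatment.

We also prove the Fuchsian description instead of importing it. Here the plan,
to order the ends of the axes cyclically and obtain a convergence group, is
that of Bowditch \cite{B2}, Dunwoody and Swenson \cite{DSw} and Swenson
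\cite{Sw}. The only deep result in the proof of Theorem \ref{main} is the
convergence group theorem \cite{T,Ga,CJ}, on which both earlier proofs also
depend. The pretree is Scott and Swarup's, following Bowditch, and like
\cite{GL} we avoid good position by working with equivalence classes. The
elementary lemmas which we share with \cite{SS} are proved again.

Sections \ref{prelim} and \ref{construction} set up the pretree. Section
\ref{discrete} contains the new argument. Section \ref{enclosing} checks the
axioms for a regular neighbourhood, section \ref{strong} treats the Fuchsian
vertices, and section \ref{canonical} assembles the theorem. In section
\ref{extensions} we answer a question raised in \cite{SS}.

\section{Preliminaries\label{prelim}}

Let $G$ be a finitely generated group acting on the left on its Cayley graph.
For subsets of $G$, write $A\preceq B$ if $A$ lies in a bounded neighbourhood
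of $B$. Write $A\sim B$ if $A\preceq B\preceq A$, and $A\prec B$ if $A\preceq
B$ but $A\not\sim B$. For a subgroup $H$, we call $A$ \emph{$H$-finite} if
$A\preceq H$. A set which is $H$-finite and $K$-finite is $(H\cap K)$-finite.
Thus $H\sim K$ means that $H$ and $K$ are commensurable, and the commensuriser
of $H$ is $\Comm(H)=\{g:gH\sim H\}$.

We write $X^{\ast}$ for the complement of $X$, $X^{(\ast)}$ for either of the
\emph{sides} $X$ and $X^{\ast}$, and $+$ for symmetric difference. The set of
edges joining $X$ to $X^{\ast}$ is $\delta X$, and we sometimes identify it with
the set of their endpoints. The set $X$ is \emph{almost invariant over $H$} if
$HX=X$ and $\delta X\preceq H$. It is \emph{nontrivial} if neither side is
$H$-finite. Such a set exists exactly when $e(G,H)\geq2$. We call $H$
\emph{separating} if there is such a set over a group commensurable with $H$.
For nontrivial $X$ over $H$ and any $A\subset G$, clearly
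\begin{equation}
A\preceq X\iff A\cap X^{\ast}\preceq H,\qquad
(A\preceq X\text{ and }A\preceq X^{\ast})\iff A\preceq H.\label{basic}
\end{equation}
In the next three lemmas, $X$ and $Y$ are nontrivial almost invariant sets over
$H$ and $K$. The first is Scott's symmetry lemma \cite{Sc}.

\begin{lemma}
\label{sym}If $X\preceq Y$, then $Y^{\ast}\preceq X^{\ast}$.
\end{lemma}

\begin{proof}
Let $X$ lie in the $r$-neighbourhood of $Y$, and choose $x$ outside this
neighbourhood. Then $Kx\subset X^{\ast}$, so $Y^{\ast}\cap X\preceq K\preceq
X^{\ast}$.
\end{proof}

We call $X$ and $Y$ \emph{equivalent} if $X\sim Y$. This implies $H\sim K$.
They \emph{cross} if none of the four relations $Y^{(\ast)}\preceq X^{(\ast)}$
holds, that is, if no corner $X^{(\ast)}\cap Y^{(\ast)}$ is $H$-finite. We say
that $Y$ \emph{lies in} $X$ if $Y\prec X$ or $Y^{\ast}\prec X$. If $Y$ neither
crosses $X$ nor is equivalent to $X^{(\ast)}$, then by Lemma \ref{sym} exactly
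one of the four relations holds, so $Y$ lies in exactly one side of $X$.

\begin{lemma}
\label{cosets}Suppose that $H$ and $K$ are finitely generated. Then

(a) $\{g:gY$ crosses $X\}$ is a finite union of double cosets $HgK$, and

(b) $\{g:gY$ lies in $X\}\preceq X$.
\end{lemma}

\begin{proof}
Choose connected bounded neighbourhoods $C\supset\delta X$ of $H$ and
$D\supset\delta Y$ of $K$. The $g$ for which $gD$ meets $C$ form finitely many
double cosets. For any other $g$, the set $gD$ is contained in one side of $X$.
If this is $X^{\ast}$, then $X\cup C$ is connected and misses $gD$, so
$X\subset gY^{(\ast)}$. Hence $gY$ neither crosses $X$ nor lies in $X$. This
gives (a). It also shows that if $gY$ lies in $X$, then either $g\in X$ or $g$
belongs to one of finitely many double cosets. In the second case $gK\preceq
gY^{(\ast)}\preceq X$, so $HgK\preceq X$.
\end{proof}

The next lemma is essentially due to Kropholler and Roller \cite{KR}.

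\begin{lemma}
\label{stab}If $H$ is VPC and $G$ is not, then $H$ has finite index in
$H_{X}=\{g:gX\sim X^{(\ast)}\}$.
\end{lemma}

\begin{proof}
Otherwise $H$ has infinite index in $A=\{g:gX\sim X\}$. As $A$ commensurises
$H$, each double coset of $H$ in $A$ is a finite union of cosets. So some $a\in
A$ has $aC\cap C=\emptyset$, with $C$ as above, and after inverting $a$ if
necessary, $aX\subset X$. The edge sets $\delta(a^{i}X)$ are disjoint, so the
sets $a^{i}(X-aX)$ cover $G$. Thus $G=\langle a\rangle HF$ with $F$ finite.
Hence $A$ has finite index in $G$, and $A/H$ is the vertex set of a connected,
locally finite $A$-graph on which $\langle a\rangle$ acts cocompactly. This
graph is quasi-isometric to a line, so its spheres, and hence the orbits of
$H$, have bounded size. As $H$ is finitely generated, the kernel of the action
has finite index in $H$. The quotient of $A$ by this kernel is virtually
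cyclic, so $G$ is VPC.
\end{proof}

\begin{lemma}
\label{drift}Let $h\in H$ and $W\subset G$, with $W-hW\preceq H$. If $x$ is far
enough from $H$, and $h^{i}x\in W$ for all large $i$, then $h^{i}x\in W$ for
all $i\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Every $h^{i}x$ is as far from $H$ as $x$ is, so $h^{i}x\in W$ implies
$h^{i-1}x\in W$.
\end{proof}

Length means Hirsch length. A subgroup of a VPC group is VPC, and is shorter
exactly when it has infinite index. A VPC group acting on a tree fixes a point
or preserves a line. We also use the following standard fact (see
\cite{KR,DSw}).

\begin{itemize}
\item[(V)] Let $L$ be a subgroup of a VPC group $H$. If $L$ has colength one,
or if $e(H,L)\geq2$, then $H$ has a finite index subgroup $L_{0}\rtimes\langle
h\rangle$, with $h$ of infinite order and $L_{0}$ of finite index in $L$.
\end{itemize}

\noindent We may replace $h$ by a power and $L_{0}$ by a characteristic
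subgroup of finite index, and will do so without comment.

\section{Algebraic Regular Neighbourhoods: Construction\label{construction}}

From now on $G$ is one-ended and finitely presented. Fix $n\geq1$, and let $\V$
be one of the following classes of subgroups of $G$:

\begin{itemize}
\item[(A)] the VPC subgroups of length $n$;

\item[(B)] the VPC subgroups of length $n$ or $n+1$;

\item[(C)] the finitely generated virtually abelian subgroups of rank at most
$n$.
\end{itemize}

\noindent In cases (A) and (B) we assume that no VPC subgroup of length less
than $n$ is separating. This is automatic in the two-ended case, which is (A)
with $n=1$. In all cases, using (V) for (B), we have:

\begin{itemize}
\item[($\dagger$)] if $L$ is a separating subgroup of $G$ contained in
$H\in\V$, then $L\in\V$ and $H\preceq\Comm(L)$.
\end{itemize}

\begin{definition}
Let $E$ be the family of nontrivial almost invariant sets over members of $\V$
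which cross no such set over a shorter member of $\V$. Equivalent sets are
identified.
\end{definition}

These are the families of \cite{SS}. In case (A) the restriction on crossing is
vacuous. Until section \ref{canonical} we assume that $E$ is nonempty and that
$G$ is not VPC.

A \emph{cross-connected component} (CCC) is a class of the equivalence relation
on $E$ generated by crossing and complementation. Let $P$ be the set of CCC's.
Sets lying in opposite sides of $X$ do not cross. So if $X\in v\in P$, the
members of any other CCC $w$ all lie in one side of $X$, and we say that $w$
lies in that side. We say that $v$ \emph{separates} $u$ from $w$ if they lie in
opposite sides of some $X\in v$. Let $I(u,w)$ be the set of such $v$.

Not being separated by $v$ is an equivalence relation on $P-\{v\}$. Also, if
$v$ separates $u$ from $w$, then $w$ does not separate $u$ from $v$. For if $u$
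lies in $X\in v$ and $w$ lies in $X^{\ast}$, then each $Y\in w$ has $X\prec
Y^{(\ast)}$, and both $u$ and $v$ lie in this side of $Y$. These two statements
are the axioms for a pretree, and $P$ is the pretree of section 3 of \cite{SS}.

A pretree is \emph{discrete} if every $I(u,w)$ is finite. It is standard (see
section 2 of \cite{B1}) that a discrete pretree is the set of $V_{0}$-vertices
of a canonical bipartite tree $T$ with the same separation relation. The
$V_{1}$-vertices are the maximal sets of two or more mutually unseparated
points. In particular, any finite part of $P$ can be drawn in a tree.

We need two facts about $E$. The first is vacuous in case (A).

\begin{lemma}
\label{oneside}Let $X\in E$ be over $H$, and let $Z$ be a nontrivial almost
invariant set over a shorter group $L\in\V$. Then $Z$ lies in one side of $X$.
If this side is $X$, then $\Comm(L)\preceq X$.
\end{lemma}

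\begin{proof}
Each translate of $Z$ lies in one side of $X$, by the definition of $E$. Say
$Z\prec X$. Suppose that $Z^{\prime}=cZ^{(\ast)}\prec X^{\ast}$ for some
$c\in\Comm(L)$. Up to $L$-finite sets, the corners of $Z\cup Z^{\prime}$ with
$X$ are $Z$, $Z^{\prime}$, $X-Z$ and $X^{\ast}-Z^{\prime}$. None is $L$-finite,
so $Z\cup Z^{\prime}$ crosses $X$, contrary to $X\in E$. Thus $cZ$ lies in $X$
for all $c\in\Comm(L)$, and Lemma \ref{cosets}(b) applies.
\end{proof}

For $H\in\V$, let $B(H)$ consist of $\emptyset$, $G$ and the elements of $E$
over groups commensurable with $H$. The subdivision trick in the next proof
appears in \cite{SS} and \cite{GL}.

\begin{lemma}
\label{boolean}$B(H)$ is a Boolean algebra. Its nontrivial elements with
neither side an atom all belong to one CCC, and the others cross nothing in
$B(H)$. Hence there is no chain $X_{1}\prec X_{2}\prec X_{3}\prec X_{4}$ in
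$B(H)\cap E$ whose terms belong to distinct CCC's.
\end{lemma}

\begin{proof}
Let $X,Y\in B(H)\cap E$, and let $Z$ be nontrivial over a shorter $L\in\V$. We
may assume $Z\preceq X$. Then $H\preceq Z^{\ast}$, so $H\not\preceq Z$. This
rules out $Z^{\ast}\preceq Y^{(\ast)}$, so $Z\preceq Y^{(\ast)}$. Thus $Z$ is
contained in one corner of $X$ and $Y$ up to an $H$-finite set, and crosses no
Boolean combination of them. So $B(H)$ is an algebra.

An atom crosses nothing in $B(H)$. Suppose that no side of $X$ or $Y$ is an
atom, and that $X$ and $Y$ do not cross. We may assume they are disjoint.
Partition them as $X^{\prime}+X^{\prime\prime}$ and $Y^{\prime}+Y^{\prime
\prime}$ with all terms nonzero. Then $X^{\prime}+Y^{\prime}$ crosses both. The
last assertion follows by applying this to $X_{2}$ and $X_{3}$.
\end{proof}

\section{Algebraic Regular Neighbourhoods: Discreteness\label{discrete}}

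Choose $U\in E$ over a group $K$ of the greatest possible length, and let $o$
be its CCC. Let $\Sigma$ be the $2$-skeleton of a Rips complex of $G$, with
parameter so large that $\Sigma$ is simply connected, $K$ spans a connected
subgraph, and each edge is in a triangle. Then $G$ acts on $\Sigma$ properly
and cocompactly. We use the $1$-skeleton as our Cayley graph.

The following lemma is the heart of the paper. It uses nothing about $E$ except
that it is $G$-invariant and that its groups are finitely generated.

\begin{lemma}
\label{tracks}Let $ab$ be an edge of $\Sigma$ with $I(ao,bo)$ infinite. For
each $v\in I(ao,bo)$ choose $X_{v}\in v$, over $H_{v}$, with $ao$ lying in
$X_{v}$ and $bo$ in $X_{v}^{\ast}$. Then there is a single set $Z$, with
$aK\subset Z$ and $bK\subset Z^{\ast}$, which is almost invariant over a
subgroup of $H_{v}$ for infinitely many $v$.
\end{lemma}

\begin{proof}
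Label each vertex $g$ of $\Sigma$ by $go\in P$. A \emph{mark} is a pair
$(e,v)$, where $v$ separates the labels at the ends of the edge $e$. A triangle
is \emph{singular for $v$} if $v$ is one of its three labels or separates them
pairwise. Each triangle is singular for at most four CCC's. If it is not
singular for $v$, then $v$ marks none or two of its sides, and in the second
case we join the two marks. A \emph{leaf} is a component of the resulting graph
on the set of marks. The group $G$ permutes the leaves.

\emph{Each leaf is cocompact.} Let $\lambda$ be the leaf through $(e,v)$. Take
any $X\in v$, over $H$, such that the labels of $e$ lie in opposite sides of
$X$. Passing through a nonsingular triangle preserves this property. So each
edge of $\lambda$ joins $\{g:gU$ lies in $X\}$ to $\{g:gU$ lies in $X^{\ast}\}$.
By Lemma \ref{cosets}(b) and (\ref{basic}), these edges form an $H$-finite set.
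As $H$ fixes $v$, the marks of $\lambda$ form finitely many orbits under the
stabiliser of $\lambda$ in $H$.

\emph{Almost all leaves are tracks.} Call a leaf a \emph{track} if it has no
mark $(e,v)$ with $e$ in a triangle singular for $v$. The other leaves form
finitely many $G$-orbits. Being cocompact, they contribute only finitely many
marks to each edge. The edges of a track form a $\mathbb{Z}_{2}$-cocycle, so
they are the coboundary $\delta Z$ of a set $Z\subset G$. Call two tracks
\emph{parallel} if they have the same edges.

\emph{There are finitely many $G$-orbits of parallel classes.} Let $\Lambda$
consist of finitely many $G$-orbits of tracks, and consider only their marks.
Each edge has finitely many, linearly ordered by separation. The marks joined
across the corner $g$ of a triangle $gg^{\prime}g^{\prime\prime}$ are those
with $v\in I(go,g^{\prime}o)\cap I(go,g^{\prime\prime}o)$. They form an initial
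segment on each of the two sides, and are joined in order. Call a track of
$\Lambda$ \emph{extreme} if it is first or last across some corner. If a track
with edges $\delta Z$ is not extreme, then the marks next to it in the
direction of $Z$ form a parallel track of $\Lambda$. Continuing in this
direction we reach an extreme track. If $\Sigma$ has $t$ orbits of triangles,
there are at most $6t$ orbits of extreme tracks. This bound does not depend on
$\Lambda$, which proves the claim.

By cocompactness, only finitely many parallel classes contain the edge $ab$. So
infinitely many marks $(ab,v)$ belong to tracks with the same edges $\delta Z$,
where $a\in Z$. By the first step, $Z$ is almost invariant over a subgroup of
each of the corresponding $H_{v}$. Finally, the label is constant on each coset
$gK$, so no edge of $\delta Z$ has both ends in such a coset. Hence $aK\subset
Z$ and $bK\subset Z^{\ast}$.
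\end{proof}

\begin{theorem}
\label{Pdiscrete}The pretree $P$ is discrete.
\end{theorem}

\begin{proof}
Suppose that $I(ao,bo)$ is infinite for some edge $ab$, and apply Lemma
\ref{tracks}. The $X_{v}$ form a chain under $\prec$, so by Lemma \ref{boolean}
at most three $H_{v}$ belong to any commensurability class. Pass to an infinite
subfamily in which the $H_{v}$ have equal length, are pairwise incommensurable,
and are not commensurable with $aKa^{-1}$ or $bKb^{-1}$. As $K$ has greatest
length, neither $aK$ nor $bK$ is $H_{v}$-finite. So $Z$ is nontrivial, and the
subgroups $L_{v}\subset H_{v}$ over which it is almost invariant are all
commensurable with one group $L$. At most one $L_{v}$ has finite index in its
$H_{v}$. In case (A) this is already a contradiction.

In general, take $X_{1}\prec X_{2}\prec X_{3}$ from the chain, over groups
$H_{i}$ longer than $L$. By ($\dagger$) and Lemma \ref{oneside}, we have
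$H_{i}\preceq\Comm(L)\preceq X_{2}^{(\ast)}$. If this side is $X_{2}$, then
$H_{3}\preceq X_{2}$ and $H_{3}\preceq X_{3}^{\ast}\preceq X_{2}^{\ast}$, so
$H_{3}\preceq H_{2}$. Otherwise $H_{1}\preceq H_{2}$ in the same way. Both are
impossible.

As $I(u,w)\subset I(u,v)\cup\{v\}\cup I(v,w)$, every $I(o,go)$ is now finite,
and it remains to consider $I(o,w)$ for $w$ outside the orbit of $o$. Let $o$
lie in $X\in w$. By Lemma \ref{cosets}(b), some $go$ lies in $X^{\ast}$. Then
$w\in I(o,go)$, so $I(o,w)\subset I(o,go)$ is finite.
\end{proof}

\section{Algebraic Regular Neighbourhoods: Enclosing\label{enclosing}}

Let $T$ be the $G$-tree determined by $P$. For an oriented edge $e$, let
$T_{e}$ be the half-tree into which it points. Given a base vertex $b$, put
$Z_{e}=\{g:gb\in T_{e}\}$. As for any $G$-tree, $Z_{e}$ is almost invariant
over the stabiliser $G_{e}$, changes by a $G_{e}$-finite set when $b$ changes,
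and is nontrivial if $T$ is minimal. A vertex \emph{encloses} $X$ if
$Z_{e}\preceq X$ or $Z_{e}\preceq X^{\ast}$ for each edge $e$ leaving it. A
splitting of $G$ has an associated almost invariant set, defined in the same
way from its Bass--Serre tree. Crossing and enclosing of the splitting refer to
this set. (See also Remark \ref{refine}.)

Call an element of $E$ \emph{isolated} if it crosses no element of $E$, and a
$V_{0}$-vertex \emph{isolated} if it encloses just one pair $\{X,X^{\ast}\}$
from $E$. The following is Definition 6.1 of \cite{SS}.

\begin{definition}
\label{RN}The graph of groups $G\backslash T$ is a \emph{regular neighbourhood}
of $E$ if:

\begin{itemize}
\item[(R1)] each element of $E$ is enclosed by a $V_{0}$-vertex, and each
$V_{0}$-vertex encloses an element of $E$;

\item[(R2)] each splitting of $G$, over any subgroup, which crosses no element
of $E$ is enclosed by a $V_{1}$-vertex;

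\item[(R3)] $T$ is minimal;

\item[(R4)] enclosing matches the isolated pairs bijectively with the isolated
vertices, and every other $V_{0}$-vertex encloses a non-isolated element.
\end{itemize}
\end{definition}

\begin{remark}
\label{BS}If $T$ is a point, (R2) says that no such splitting exists. In this
case only, we exempt ascending HNN extensions over infinitely generated
subgroups. Some exemption is unavoidable. For $BS(1,2)=\mathbb{Z}[1/2]\rtimes
\mathbb{Z}$ and two-ended subgroups, $T$ is a point, and the splitting over
$\mathbb{Z}[1/2]$ crosses no element of $E$. The difficulty with such
extensions is known; see the discussion of sandwiching in \cite{L}.
\end{remark}

If $e$ leaves a $V_{0}$-vertex $v$ and $X\in v$, then all $V_{0}$-vertices of
$T_{e}$ lie in one side of $X$. We say that this side \emph{faces} $e$ and the
vertices of $T_{e}$. Distinct edges at $v$ are faced by opposite sides of some
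$X\in v$.

\begin{proposition}
\label{V0}If $X$ faces $e$, then $Z_{e}\preceq X$. Conditions (R1), (R3) and
(R4) hold.
\end{proposition}

\begin{proof}
Take $b$ to be a $V_{0}$-vertex of $T_{e}$. Then $G_{e}\subset Z_{e}\preceq X$
by Lemma \ref{cosets}(b). Hence $Z_{e}\preceq X$ for every choice of $b$, which
gives (R1). If an invariant subtree missed $v$, then choosing $b$ in it would
give $G=Z_{e}\preceq X^{(\ast)}$ for some $e$, which is false. So every
invariant subtree contains all the $V_{0}$-vertices, and (R3) holds.

If $v=\{X,X^{\ast}\}$ and $T$ is not a point, then $v$ has valence two. With
$b$ a $V_{1}$-vertex, its edges give complementary sets $Z_{e}$ and
$Z_{e}^{\ast}$. By Lemma \ref{sym}, every nontrivial set enclosed by $v$ is
equivalent to one of them. Every other $V_{0}$-vertex encloses two sets which
cross. This gives (R4).
\end{proof}

\begin{proposition}
\label{V1}Let $X$ be a nontrivial almost invariant set which crosses no element
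of $E$. Suppose that $X$ is over a finitely generated group, or is associated
to a splitting $\sigma$ not exempted in Remark \ref{BS}. Then a $V_{1}$-vertex
encloses $X$.
\end{proposition}

\begin{proof}
If $X$ is equivalent to an element of $E$, that element is isolated, and $T$ is
not a point by Lemma \ref{stab}. Then $X\sim Z_{e}$ for some $e$, and both ends
of $e$ enclose $X$. So assume that each CCC lies in one side of $X$. We have
\begin{equation}
\{g:gX\text{ lies in }X\}\preceq X.\label{self}
\end{equation}
Over a finitely generated group this is Lemma \ref{cosets}(b). For a splitting
with tree $S$, write $X=\{g:gs\in S_{\varepsilon}\}$, where $s$ is an endpoint
of the edge $\varepsilon$. Then $g\notin X$ implies $X\subset gX^{(\ast)}$, so
(\ref{self}) is an actual inclusion.

Suppose that CCC's lie in both sides of $X$. Then some $V_{1}$-vertex $u$ has
neighbours $v_{1}$ lying in $X$ and $v_{2}$ lying in $X^{\ast}$. For any $Y\in
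v\in P$, the set $X$ lies in the side of $Y$ which faces $u$. Indeed, if
$X\prec Y$, then $v$ lies in $X^{\ast}$, so $v\neq v_{1}$. As $v_{1}$ lies in
$Y$, this side faces $u$. If $X^{\ast}\prec Y$, use $v_{2}$ instead. By
translation, $gX$ lies in the side which faces $gu$.

Take $b=u$. Let $e$ go from $u$ to a vertex $v$ which lies in $X$, say. If
$g\in Z_{e}$, some $Y\in v$ faces $gu$ while $Y^{\ast}$ faces $u$. Then $X$
lies in $Y^{\ast}$, so $Y\prec X$. Also $gX$ lies in $Y$, and hence in $X$. By
(\ref{self}), $Z_{e}\preceq X$. Thus $u$ encloses $X$.

It remains to exclude the case in which every CCC lies in $X$, and hence in
every $gX$. By Lemma \ref{cosets}(b), $X$ is then over an infinitely generated
group and comes from $\sigma$. No $gX$ is contained in $X^{\ast}$, so all
translates of $\varepsilon$ point to one end of $S$, and $\sigma$ is ascending.
Therefore $T$ is not a point. Choose $g$ hyperbolic on $T$, a $V_{0}$-vertex
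$v$ on its axis, and $Y\in v$ over $K$ such that $Y$ faces $gv$ and $Y^{\ast}$
faces $g^{-1}v$. Then $gY\prec Y$. As $K\preceq X$, no element of $K$ is
hyperbolic on $S$, so $K$ has bounded orbits there. We can therefore replace
$X$ by a translate which misses $gK\cup g^{-1}K$. If $Y\prec X$, then
$gK\preceq gY\preceq Y$ and $gK\subset X^{\ast}\preceq Y^{\ast}$, so $gK\preceq
K$. If $Y^{\ast}\prec X$, then likewise $g^{-1}K\preceq K$. Conjugate groups
have equal length, so $g\in\Comm(K)$. The chain of the $g^{i}Y$ now contradicts
Lemma \ref{boolean}.
\end{proof}

\begin{remark}
\label{refine}In \cite{SS}, enclosing $\sigma$ is also expressed by refining
$T$ at $u$. The inclusions $Z_{e}\subset X^{(\ast)}$ give this directly.
Collapse the edges of $S$ outside $G_{u}\varepsilon$. Each set $Z_{e}s$, for
$e$ leaving $u$, maps to a single vertex of the resulting tree. Replace $u$ by
this tree, attach $e$ at that vertex, and extend equivariantly. The new edge
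has associated set $X$. When $X\sim Z_{e}$, subdivide $e$ instead, since
splittings with equivalent associated sets are conjugate (\cite{SS0}, Lemma
2.3).
\end{remark}

\section{Strong crossing and Fuchsian vertices\label{strong}}

Say that a subgroup $A$ \emph{crosses} a set $X$ over $H$ if $A\not\preceq X$
and $A\not\preceq X^{\ast}$. Then every nontrivial set over $A$ crosses $X$.

Suppose that $A$ has a finite index subgroup $L_{0}\rtimes\langle k\rangle$,
where $L_{0}$ preserves $X$ and no nontrivial power of $k$ is in $H$. For any
$x\in G$, the sequence $k^{i}x$ moves in bounded steps, stays a bounded
distance from $k^{i}$, and leaves every $H$-finite set. So as $i\rightarrow
+\infty$ it settles in a side of $X$ which does not depend on $x$, and
similarly as $i\rightarrow-\infty$. The two sides differ exactly when $A$
crosses $X$. In that case, after inverting $k$ if necessary, every $x$
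satisfies
\begin{equation}
k^{i}x\in X\ \text{ for }i\gg0,\qquad k^{i}x\in X^{\ast}\ \text{ for }i\ll
0.\label{across}
\end{equation}

The next lemma reworks Propositions 13.3 and 13.4 of \cite{SS}.

\begin{lemma}
\label{twocoends}Let $X,Y\in E$ cross and be over incommensurable groups $H$
and $K$. Then $K$ crosses $X$, and $H$ crosses $Y$. The group $L=H\cap K$ has
colength one in $H$ and $K$ and is not separating. Every nontrivial almost
invariant set over a group commensurable with $K$ is equivalent to $Y^{(\ast)}$,
and similarly for $H$.
\end{lemma}

\begin{proof}
By the definition of $E$, the groups $H$ and $K$ have equal length, so $L$ is
shorter. If neither group crosses the other set, we may assume $H\preceq
Y^{\ast}$ and $K\preceq X^{\ast}$. Then $\delta X\cap Y$ and $\delta Y\cap X$
are $L$-finite, so $X\cap Y$ is a nontrivial almost invariant set over $L$. It
lies in $Y$. By ($\dagger$) and Lemma \ref{oneside}, $H\preceq\Comm(L)\preceq
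Y$. So $H\preceq K$, a contradiction.

We may thus assume that $K$ crosses $X$. By ($\dagger$) and Lemma
\ref{oneside}, $L$ is not separating. The set $K\cap X$ shows that
$e(K,L)\geq2$, so (V) gives $L_{0}\rtimes\langle k\rangle\subset K$ satisfying
(\ref{across}). Let $Y^{\prime}$ be any nontrivial set over a group
commensurable with $K$. We may assume that $L_{0}$ and $k$ preserve it. Suppose
that $H\preceq Y^{\prime\ast}$, and put $W=X\cap Y^{\prime}$. The set
$W-kW=Y^{\prime}\cap X\cap kX^{\ast}$ is $L_{0}$-invariant. Its coboundary is
$L$-finite, because $\delta X\cap Y^{\prime}$ and its translate by $k$ are
$L$-finite, and so is $\delta Y^{\prime}\cap X\cap kX^{\ast}$ by
(\ref{across}). As $L$ is not separating, $W-kW$ is $L$-finite. Lemma
\ref{drift}, with $x\in Y^{\prime}$ far from $K$, contradicts (\ref{across}).
The same applies to $Y^{\prime\ast}$, so $H$ crosses every such $Y^{\prime}$.

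Now apply (V) to $L\subset H$, obtaining $h$. After complementing, both $Y$ and
$Y^{\prime}$ contain $h^{i}$ for $i\gg0$ and omit it for $i\ll0$. Then
$H\preceq(Y+Y^{\prime})^{\ast}$, so $Y+Y^{\prime}$ must be trivial. The
statement for $H$ follows by symmetry.
\end{proof}

Call a CCC $v$ \emph{strong} if it is not contained in any $B(H)$. It then
contains a pair as in Lemma \ref{twocoends}. By the last part of that lemma and
induction, every crossing pair in $v$ is of this kind. So for $X\in v$ over $H$
we have $\Comm(H)=H_{X}$, which is commensurable with $H$ by Lemma \ref{stab}.
For $X,Y\in v$ we have $H_{X}\sim H_{Y}$ only if $Y=X^{(\ast)}$.

We will use the convergence group theorem of Tukia, Gabai, and Casson and
Jungreis \cite{T,Ga,CJ}: \emph{a group of homeomorphisms of $S^{1}$ which acts
properly discontinuously on the space of distinct triples is conjugate to a
discrete group of isometries of $\mathbb{H}^{2}$.}

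\begin{theorem}
\label{fuchsian}Let $v$ be a strong CCC. Then $G_{v}$ has a normal subgroup
$N$, of colength one in $H_{X}$ for each $X\in v$, such that $Q=G_{v}/N$ is a
lattice in $\operatorname{Isom}(\mathbb{H}^{2})$. There is an equivariant
bijection between the edges of $T$ at $v$ and the parabolic fixed points of
$Q$.
\end{theorem}

\begin{proof}
\emph{Step 1: the fibre.} Let $Y$ and $Y^{\prime}$ cross $X\in v$, with groups
$K$, $K^{\prime}$ and $H$. Suppose that $L=H\cap K$ and $L^{\prime}=H\cap
K^{\prime}$ are incommensurable. Apply (V) to $L\subset H$. Then $L^{\prime}$
meets some $L_{0}h^{p}$ with $p\neq0$, so $K^{\prime}$ crosses $Y$. Hence
$Y^{\prime}$ crosses $Y$, and $M=K\cap K^{\prime}$ has colength one. By (V), a
finite index subgroup of $M$ commensurises both $L$ and $L^{\prime}$. It
commensurises $H$ too, since any finite index subgroups of $L$ and $L^{\prime}$
together generate one of $H$. So $M\preceq H$, and $L\sim M\sim L^{\prime}$, a
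contradiction.

The groups $H\cap K$, for all crossing pairs in $v$, are therefore
commensurable with one group $L$. It is commensurised by $G_{v}$ and is not
separating.

\medskip\emph{Step 2: the cyclic order.} Represent the elements of $v$ by
subsets of $G$, compatibly with complementation and the action of $G_{v}$. This
is possible because $H_{X}$ acts freely on the $H$-finite set where its
translates of the partition $\{X,X^{\ast}\}$ disagree, so we can redefine $X$
there one orbit at a time.

For $X\in v$, choose a finite index subgroup $L_{0}\rtimes\langle h\rangle$ of
$H_{X}$ which preserves $X$, with $L_{0}\sim L$. The two \emph{ends} of the
pair $\{X,X^{\ast}\}$ are the sets $L_{0}\{h^{i}:i\geq0\}$ and $L_{0}
\{h^{i}:i\leq0\}$, taken up to $\sim$. They do not depend on the choices. We
call $h$ a \emph{translation towards} the first. For $Y\in v$ other than
$X^{(\ast)}$, each end of $X$ lies in one side of $Y$, namely the side in which
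the sequences $h^{i}x$ settle. The two ends lie in opposite sides exactly when
$X$ crosses $Y$. Let $\Delta$ be the set of all ends.

Let $\Phi$ be a finite cross-connected set of at least two pairs from $v$. A
\emph{cell} is an intersection of one side from each pair. Form a graph
$\Pi(\Phi)$ whose vertices are the cells which are not $L$-finite. Each end $a$
of a member $X$ of $\Phi$ gives an edge. It joins the two cells, one in $X$ and
one in $X^{\ast}$, which are on the same side as $a$ of every other pair. These
cells contain tails of sequences $h^{i}x$, so they are vertices. Up to an
$L$-finite set, the coboundary of a union $W$ of cells consists of those halves
of the sets $\delta X$ which correspond to edges of $\Pi(\Phi)$ leaving $W$.

As $L$ is not separating, it follows that $\Pi(\Phi)$ is connected. Suppose
that a vertex $W\subset X$ has just one edge, an end $a$ of $X$. Let $h$ be a
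translation towards $a$. Then $W+hW\subset X$ has $L$-finite coboundary, so it
is $L$-finite. By Lemma \ref{drift}, $W$ contains a whole orbit of $\langle
h\rangle$. So the other end of $X$ is also an edge at $W$, a contradiction.
Hence $\Pi(\Phi)$ contains a circuit. A circuit through one end of $X$ passes
through both, as no other edge joins $X$ to $X^{\ast}$. It therefore visits
both sides of any $Y$ in $\Phi$ which crosses $X$, and passes through the ends
of $Y$. So it contains every edge, and $\Pi(\Phi)$ is a polygon.

If $\Phi\subset\Phi^{\prime}$, then $\Pi(\Phi)$ is obtained from $\Pi
(\Phi^{\prime})$ by contracting the extra edges. Thus $\Delta$ has a cyclic
order, which $G_{v}$ preserves up to reversal. The ends lying in $X$ form one of
the two arcs between the ends of $X$, and we call this arc $X$ also. Crossing
corresponds to linking of ends, and $\prec$ to strict nesting of arcs.

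Let $N$ be the kernel of the action of $G_{v}$ on $\Delta$. It is contained in
every $H_{X}$. It contains $L_{0}$, which preserves orientation, fixes a point
and has finite orbits. So $N\sim L$. Similarly, an orientation preserving
element which fixes two sets $X$ and $Y\neq X^{(\ast)}$ belongs to $N$, because
$N$ has finite index in $H_{X}\cap H_{Y}$.

\medskip\emph{Step 3: dynamics.} Let $h$ be a translation towards an end $a$ of
$X$, and let $Y$ cross $X$ and contain $a$. We claim that $hY\prec Y$, and that
$a$ is the only end in all the $h^{i}Y$.

If the arc $X\cap Y$ were contained in $hY$, the cell $X\cap Y\cap hY^{\ast}$
would be $L$-finite. Lemma \ref{drift} with $W=X\cap Y$ would then contradict
(\ref{across}). The same holds for $X^{\ast}$, so $hY\prec Y$.

Let $J\subset\Delta$ be the intersection of the arcs $h^{i}Y$, and suppose that
the interval $J\cap X$, say, is nonempty. As $v$ is cross-connected, some
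$Y^{\prime}\in v$ has exactly one end $c$ in this interval. Suppose that its
other end is in $J$. Then one side $Y^{\prime}$ contains $a$ and satisfies
$Y^{\prime}\prec h^{i}Y$ for all $i$. Lemma \ref{cosets}(b) gives $\langle
h\rangle\preceq Y^{\prime\ast}$, although $a$ lies in $Y^{\prime}$. So the
other end is outside $J$. After replacing $Y$ by some $h^{i}Y$, all the
$h^{i}Y$ with $i\geq0$ cross $Y^{\prime}$.

Let $k$ be a translation towards $c$. By Lemma \ref{cosets}(a), there is $m$
such that the translates of $Y$ crossing $X$ form at most $m$ orbits under
$\langle h\rangle$, and those crossing $Y^{\prime}$ form at most $m$ orbits
under $\langle k\rangle$. For any $r$, we can choose $Y_{0}\succ\dots\succ
Y_{r}$ among $Y,hY,\dots,h^{mr}Y$, all in one $\langle k\rangle$-orbit. By the
first part of the claim,
\[
Y_{j}=h^{p_{j}}Y_{j-1}=k^{q_{j}}Y_{j-1}\quad\text{with }p_{j},q_{j}>0,
\]
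and $\sum p_{j}\leq mr$. The distinct sets $k^{i}Y_{0}$ with $0\leq i\leq\sum
q_{j}$ are between $Y_{r}$ and $Y_{0}$. So they cross $X$, and at most $mr+1$
of them are in any one $\langle h\rangle$-orbit. Thus $\sum q_{j}\leq m(mr+1)$.
Both sums are $O(r)$, so for large $r$ some pair $(p,q)$ occurs twice among the
$(p_{j},q_{j})$. Then $h^{-p}k^{q}$ fixes two of the $Y_{j}$, so belongs to
$N$. Hence $h^{p}\in H_{Y^{\prime}}$ and $H_{X}\sim H_{Y^{\prime}}$. This
contradiction proves the claim.

The countable cyclic order on $\Delta$ is therefore dense, and its completion
is a circle on which $Q$ acts faithfully. Applying the claim to $h$ and
$h^{-1}$ shows that $h^{i}\rightarrow a$ locally uniformly off the other end of
$X$.

\medskip\emph{Step 4: convergence.} Suppose that $g_{i}\in Q$ are distinct, and
that $t_{i}\rightarrow t$ and $g_{i}t_{i}\rightarrow t^{\prime}$ in the space
of distinct triples. Choose $\Phi$ as in Step 2 with an end in each component
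of $S^{1}-t$, and similarly $\Phi^{\prime}$ for $t^{\prime}$. For large $i$,
both $g_{i}\Phi$ and $\Phi^{\prime}$ have ends in all three components of
$S^{1}-g_{i}t_{i}$. So the ends of $g_{i}\Phi$ do not all lie between two
consecutive ends of $\Phi^{\prime}$. As both families are cross-connected, a
member of one crosses a member of the other.

After passing to a subsequence, $g_{i}X$ crosses $X^{\prime}$ for fixed $X$ and
$X^{\prime}$, with translations $h$ and $k$. By Lemma \ref{cosets}(a) we may
assume $g_{i}=k^{m_{i}}gh^{n_{i}}$, where $gX$ crosses $X^{\prime}$. Thus $g$
takes no fixed point of $h$ to a fixed point of $k$. We may also assume that
each of $m_{i}$ and $n_{i}$ is constant or tends to $\pm\infty$, and they are
not both constant. By Step 3, $g_{i}$ converges to a constant locally uniformly
off one point. This contradicts $g_{i}t_{i}\rightarrow t^{\prime}$.

By the convergence group theorem, $Q$ is a discrete group of isometries of
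$\mathbb{H}^{2}$. The points of $\Delta$ are hyperbolic fixed points, so the
limit set is $S^{1}$.

\medskip\emph{Step 5: the edges.} Let $e$ leave $v$. It is determined by the
sides which face it, so $N$ fixes it. If $X$ faces $e$, then $Z_{e}-X$ is
$G_{e}$-finite, by Proposition \ref{V0} and Lemma \ref{sym}. So for each $\Phi$
the cell formed by the sides facing $e$ is not $G_{e}$-finite, and is a vertex
of $\Pi(\Phi)$. The corresponding closed arcs shrink to a point $\xi(e)\in
S^{1}$.

Suppose that $\gamma\in G_{e}$ is hyperbolic. We may assume that $\xi(e)$ is
its attracting point. Choose $Y$ facing $e$ whose closed arc misses the
repelling point. By discreteness $\xi(e)$ is not an end of $Y$, so
$\gamma^{-i}Y^{\ast}\prec Y^{\ast}$ for all large $i$. Lemma \ref{cosets}(b)
gives $\{\gamma^{-i}:i\geq0\}\preceq Y^{\ast}$. But also $G_{e}\preceq
Z_{e}\preceq Y$. So a power of $\gamma$ fixes $Y$, a contradiction. On the
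other hand $G_{e}/N$ is infinite, as $N$ is not separating. Hence $\xi(e)$ is a
parabolic fixed point.

In particular $\xi(e)\notin\Delta$, so the sides facing $e$ are exactly the
arcs containing $\xi(e)$. Thus $\xi$ is injective, and $G_{e}$ is the
stabiliser of $\xi(e)$, which is VPC. As $G$ and the edge groups at $v$ are
finitely generated, so is $G_{v}$. Hence $Q$ is a lattice.

Suppose finally that a parabolic point $p$ is not in the image of $\xi$. Let
$\ell$ be a geodesic from $p$ to another point of $Qp$. Fix $x\in\mathbb{H}
^{2}$, and define a $G_{v}$-equivariant map on $G$ by $f(g)=gx$ if $g\in
G_{v}$, and $f(g)=\xi(e)$ if $gv\in T_{e}$. If $f(g)\neq f(gs)$ for a generator
$s$, then $g^{-1}v$ is on the segment $[v,sv]$ of $T$. So such edges of the
Cayley graph form finitely many $G_{v}$-orbits. The geodesics from $f(g)$ to
$f(gs)$ form finitely many $Q$-orbits, and have their ends in $\mathbb{H}^{2}$
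or at parabolic points outside $Qp$. They therefore form a locally finite
family which avoids small horoballs at the ends of $\ell$, and only finitely
many meet $\ell$. So the pre-image under $f$ of a closed half-disc bounded by
$\ell$ is almost invariant over $N$. It is nontrivial, as $Qx$ accumulates on
all of $S^{1}$. This is impossible, since $N$ is not separating.
\end{proof}

\section{Canonical decompositions\label{canonical}}

As in \cite{SS}, a vertex is of \emph{VPC-by-Fuchsian type} if its group is an
extension of a VPC fibre by the group of a compact hyperbolic or Euclidean
$2$-orbifold, neither finite nor two-ended, and the incident edges correspond
bijectively to the peripheral subgroups and carry them. For $G$ itself, this
means that the orbifold is closed. If $E$ is empty, its regular neighbourhood
is by convention a single vertex.

\begin{theorem}
\label{main}Let $G$ be a one-ended, finitely presented group, and let $\V$ and
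$E$ be as in section \ref{construction}. Except in the two-ended case, assume
that $G$ is not VPC of length at least $3$.

If $E$ is nonempty, its pretree of CCC's is discrete, and $\Gamma=G\backslash
T$ is a regular neighbourhood of $E$, invariant under automorphisms of $G$.
Each $V_{0}$-vertex $v$ satisfies one of the following:

\begin{enumerate}
\item $v$ is isolated, and $G_{v}\in\V$.

\item $v$ is of VPC-by-Fuchsian type, with fibre of colength one in a member of
$\V$. In the two-ended case the fibre is thus finite.

\item $G_{v}=\Comm(H)$ for some $H\in\V$ with $e(G,H)\geq2$.
\end{enumerate}

\noindent The graph $\Gamma$ is a single vertex if and only if $E$ is empty or
$G$ itself satisfies 2) or 3).
\end{theorem}

\begin{remark}
\label{hyp}VPC groups are also excluded in \cite{GL}, and some exclusion is
necessary. In case (A) with $n=2$, the semidirect product of $\mathbb{Z}^{3}$
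with the rotation group of the cube gives a single vertex satisfying none of
1)--3).

In cases (A) and (B), Scott and Swarup use our hypothesis interchangeably with
the hypothesis that $G$ does not split over a VPC group of length less than
$n$. The latter adds only cases with $E$ empty. For suppose that it holds, and
that the shortest separating VPC subgroup has length $k<n$. The algebraic torus
theorem \cite{DSw} says that $G$ then splits over a VPC group of length $k$, or
is VPC of length $k+1$, or is an extension of a VPC group of length $k-1$ by a
non-elementary Fuchsian group. The first is excluded, and in the other two
cases $\V$ has no member of infinite index. This translation is our only use of
that theorem, and it does not arise when $n=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $E$ is nonempty. If $G$ is VPC, then it is virtually
$\mathbb{Z}^{2}$, by (V) or by hypothesis. Then $E$ consists of the half-planes
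of rational slope and includes all splittings of $G$. There is one CCC, and $G$
satisfies 2) with a Euclidean orbifold. So assume that $G$ is not VPC.

By Theorem \ref{Pdiscrete} and Propositions \ref{V0} and \ref{V1}, $\Gamma$
exists and is a regular neighbourhood. Automorphisms of $G$ preserve $E$ and
$\preceq$, so they act on $T$. An isolated vertex satisfies 1), by Lemma
\ref{stab}. A strong CCC satisfies 2), by Theorem \ref{fuchsian}, after
truncating the cusps of $Q\backslash\mathbb{H}^{2}$. By Lemma \ref{boolean},
any other CCC consists of all the nontrivial elements of some $B(H)$ with
neither side an atom. Its stabiliser is therefore $\Comm(H)$. In particular, if
$T$ is a point then $G$ satisfies 2) or 3).

Conversely, suppose that $G$ satisfies 2) or 3) and that $T$ is not a point.
Let $A$ be the fibre in case 2), and $H$ in case 3). Then $G$ commensurises
$A$. If $A$ fixed no point of $T$, its invariant line would be $G$-invariant,
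and so equal to $T$. The sets $Z_{e}$ would then contradict Lemma
\ref{boolean}. So $A$ fixes a vertex $x$, and a finite index subgroup of $A$
fixes any given segment $[x,gx]$. By minimality, $A\preceq G_{e}$ for every
edge $e$. Each CCC contains a set $Y$, over $K$ say, with both sides facing
edges. Proposition \ref{V0} and (\ref{basic}) give $A\preceq K$. Note that
length is constant on a CCC, and that all nontrivial sets over the shortest
separating members of $\V$ belong to $E$.

In case 3), it follows that $H$ is such a shortest member. So $B(H)$ meets $E$
and is $G$-invariant. By Lemma \ref{boolean}, either $B(H)$ is finite or $G$
fixes a CCC. Either way $G$ has a finite orbit in $T$, contrary to minimality.

In case 2), $G/A$ acts properly and cocompactly on $\mathbb{H}^{2}$. So each of
the sets $Y$ corresponds to a half-plane bounded by the axis of a hyperbolic
element, and $A$ has colength one in all their groups. The half-planes of all
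hyperbolic elements in some infinite normal subgroup of $G/A$ then belong to
$E$. In cases (A) and (B) this subgroup is $G/A$. In case (C) it is the image
of the elements centralising a finite index subgroup of $A$. The endpoint pairs
of the axes of such a subgroup are dense in $S^{1}\times S^{1}$. So any two of
the sets $Y$ are crossed by a common element of $E$. Thus there is only one
CCC, a contradiction.
\end{proof}

\section{Extensions\label{extensions}}

At the end of section 11 of \cite{SS}, it is left open whether the family of
\emph{all} almost invariant sets over $\mathbb{Z}$ and $\mathbb{Z}^{2}$ has a
regular neighbourhood. The same count of tracks shows that it does.

\begin{proposition}
Let $G$ and $\V$ be as in section \ref{construction}, with $G$ not VPC. The
family of all nontrivial almost invariant sets over members of $\V$ has a
regular neighbourhood.
\end{proposition}

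\begin{proof}
Lemmas \ref{boolean} and \ref{tracks} and section \ref{enclosing} apply to this
family unchanged. The proof of Theorem \ref{Pdiscrete} also uses Lemma
\ref{oneside}, whose proof needs only that $X_{2}$ cross no element of $B(L)$.
So it suffices to show that the sets $X$ which do cross an element of $B(L)$
belong to finitely many CCC's. This is clear if $B(L)$ is finite. Otherwise,
suppose that $X$ crosses an atom $Z$, and partition $Z^{\ast}$ into three
nonzero elements of $B(L)$. The union of some two of them meets both sides of
$X$ in sets which are not $L$-finite. This union crosses $X$, and neither of
its sides is an atom. So every such $X$ belongs to the CCC of Lemma
\ref{boolean}.
\end{proof}

\end{document}
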